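\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\eps{\epsilon}
\def\bI{{\bf I}}
\def\bJ{{\bf J}}
\def\cC{{\cal C}}
\def\tr{{\rm tr}}

\title{Euclidean subsets of graph metrics and the\\ isometric Ramsey problem beyond $\sqrt{\log n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartal, Linial, Mendel and Naor showed that every connected graph on $n$ vertices has $\Omega(\sqrt{\log n/\log\log n})$ vertices whose shortest path metric embeds isometrically into $\ell_2$, and left the true order of magnitude open. We show that their bound is off by a power of $\log n$: there are always $(\log n)^{3/5-o(1)}$ such vertices. The same holds in every metric space of polylogarithmic spread. As a consequence, every $n$-point metric space has a subset of size $(\log n)^{3/5-o(1)}$ that is Euclidean up to distortion $1+1/{\rm polylog}\,n$, a range in which the bound of Bourgain, Figiel and Milman becomes trivial. The upper bound remains $O(\log n)$.
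\end{abstract}

\section{Introduction}

Call a finite metric space {\sf Euclidean} if it embeds isometrically into $\ell_2$. The metric Ramsey problem asks how large a Euclidean, or nearly Euclidean, subset can be found in an arbitrary $n$-point metric space. Bourgain, Figiel and Milman \cite{BFM} proved that for $0<\eps<1$ there is always a subset of size
\begin{equation}\label{eq:bfm}
\Omega\Big(\frac{\eps}{\log(2/\eps)}\log n\Big)
\end{equation}
that embeds into $\ell_2$ with distortion $1+\eps$. Bartal, Linial, Mendel and Naor \cite{BLMN1} later showed that the order $\log n$ is correct for every fixed distortion between $1$ and $2$, while every distortion above $2$ allows subsets of polynomial size.

For distortion exactly $1$ the situation is different. There are arbitrarily large metric spaces in which no four points are Euclidean \cite{BLMN2}, so a positive result needs some assumption on the space.

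\paragraph{The isometric problem for graphs}
Let $r(n)$ be the largest integer such that the shortest path metric of every connected unweighted graph on $n$ vertices has a Euclidean subset of size $r(n)$. It is shown in \cite{BLMN2} that
$$r(n)=\Omega\big(\sqrt{\log n/\log\log n}\,\big),$$
and the authors point out that the tight bound is not known. Their proof takes a shortest path if the diameter is large, and otherwise uses the argument behind (\ref{eq:bfm}) with $\eps$ below the reciprocal of the diameter. Random graphs give $r(n)=O(\log n)$ \cite{BLMN1,BLMN2}. We know of no later improvement to either bound. We show that the exponent $1/2$ is not the right one.

\begin{theorem}\label{Thm:graphs}
For every $\alpha<3/5$ and all sufficiently large $n$, we have $r(n)\ge(\ln n)^{\alpha}$.
\end{theorem}

The only property of graphs of small diameter that we use is their small {\sf spread}, the ratio of the largest distance to the smallest nonzero distance.

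\begin{theorem}\label{Thm:spread}
For every $\alpha<3/5$, every $A\ge1$ and all sufficiently large $n$, every $n$-point metric space of spread at most $(\ln n)^A$ has a Euclidean subset of size at least $(\ln n)^\alpha$.
\end{theorem}

Finite Euclidean spaces embed isometrically into $\ell_p$ for all $p\geq 1$, so both theorems also hold with $\ell_p$ as the host, and in particular with $\ell_1$.

\paragraph{Distortion very close to 1}
The bound (\ref{eq:bfm}) drops below $\sqrt{\log n}$ at $\eps=1/\sqrt{\log n}$ and says nothing for $\eps\le1/\log n$. Theorem~\ref{Thm:spread} gives a bound in this range with no assumption on the space.

\begin{theorem}\label{Thm:general}
For every $\alpha<3/5$, every $B\ge1$ and all sufficiently large $n$, every $n$-point metric space has a subset of size at least $(\ln n)^\alpha$ that embeds into $\ell_2$ with distortion at most $1+(\ln n)^{-B}$.
\end{theorem}

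\paragraph{Going past the square root}
The usual Ramsey argument \cite{ES,BFM} picks a point, keeps the points at a popular distance from it, and repeats. This gives a sequence of about $\log n$ points, each at a fixed distance from all later ones. To be sure that $m$ of them are Euclidean, one wants these distances to agree up to a factor $1+1/m$. That costs a factor $m$, and leads to $m^2\approx\log n$.

We avoid this loss in two ways. If many distances are clearly larger than others, we replace single points by whole clusters of nearby points. Clusters tolerate a much larger disagreement between the distances that separate them. If instead the distances in all large subsets mostly agree up to a factor $1+c/\sqrt m$, we find $m$ Euclidean points by a spectral argument. Our tools are dependent random choice \cite{FS}, the barrier method of Batson, Spielman and Srivastava \cite{BSS}, and second order conditions for a quadratic form on the simplex, in the style of Motzkin and Straus \cite{MS}.

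\section{Preliminaries and notation}\label{sec:notation}

Metric spaces are finite and are scaled so that the least nonzero distance is $1$. The {\sf value} of a pair of distinct points is $u(x,y)=\ln d(x,y)^2\ge0$. Pairs and tuples are ordered. For a tuple $Y$ of points, $D(Y)$ is its matrix of squared distances. We write $\bI$ and $\bJ$ for the identity and the all-ones matrix, and $\succeq$ for the positive semidefinite order. By Schoenberg's theorem \cite{Sch}, $Y$ is Euclidean if and only if $\xi^TD(Y)\xi\le0$ whenever $\sum_i\xi_i=0$. In particular $Y$ is Euclidean if $V\bJ-D(Y)\succeq0$ for some $V$.

We call $Y$ a {\sf $v$-cluster} if $e^v\bJ-D(Y)\succeq\frac14\bI$. The points of a $v$-cluster are distinct, and a $v$-cluster is a $v'$-cluster for all $v'\ge v$. The first lemma provides clusters and the second one combines them.

\begin{lemma}\label{lem:flat}
Let $Y$ consist of at most $k$ distinct points whose values all lie in $[a,a+\frac1{4k}]$. Then $e^a\bJ-D(Y)\succeq\frac{e^a}2\bI$.
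\end{lemma}
\begin{proof}
The diagonal entries equal $e^a$, and the others have absolute value at most $e^a/(2k)$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $Y$ be the concatenation of tuples $Y_1,\dots,Y_r$, with $N$ points in total. Let $y,\eta\ge0$, and suppose that $(V-y)\bJ-D(Y_a)\succeq\sigma\bI$ for all $a$. Suppose also that for each $a<r$ there is $c_a\in[V,V+y/r]$ with
$$|d(x,x')^2-c_a|\le\eta\qquad\mbox{for all }x\in Y_a,\ x'\in Y_b,\ b>a.$$
Then $V\bJ-D(Y)\succeq(\sigma-\eta N)\bI$.
\end{lemma}
\begin{proof}
Take $\xi\in\mathbb R^N$, and let $s_a$ be the sum of its coordinates on $Y_a$. The diagonal blocks contribute at least $\sigma\|\xi\|^2+y\sum_as_a^2$ to $\xi^T(V\bJ-D(Y))\xi$. In the other blocks, replacing the squared distances by the numbers $c_a$ changes the form by at most $\eta N\|\xi\|^2$. After this replacement they contribute at least $-\frac yr(\sum_a|s_a|)^2\ge-y\sum_as_a^2$.
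\end{proof}

We also need a standard form of dependent random choice, whose proof is in the appendix.

\begin{lemma}\label{lem:drc}
Let $0<p<1$, $k\ge1$ and $b\ge\max\{3,\ln(1/p)\}$. Suppose that a graph on $T$ has at least $p|T|^2$ adjacent ordered pairs. Then there is $Z\subseteq T$ with $|Z|\ge e^{-b}|T|/2$ such that fewer than $\frac12(e^{-b}|Z|)^k$ of the tuples in $Z^k$ have less than $p^{10k}|T|$ common neighbours in $T$.
\end{lemma}

\section{Distances that mostly lie in a short interval}\label{sec:spectral}

Lemma~\ref{lem:flat} needs the values of $m$ points to agree up to $O(1/m)$. In this section we show that $O(1/\sqrt m)$ is enough, provided that there are many points to choose from.

\begin{proposition}\label{prop:short}
Let $m$ be sufficiently large, let $T$ be a metric space with $|T|\ge e^{2\sqrt m}$, and let $I$ be a closed interval of length at most $1/(400\sqrt m)$. Then at least one of the following holds.
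\begin{enumerate}
\item[(i)] $T$ has a Euclidean subset of size $m$.
\item[(ii)] There is $T'\subseteq T$ with $|T'|\ge e^{-2\sqrt m}|T|$ in which at least $|T'|^2/(512m)$ pairs of distinct points have their value outside $I$.
\end{enumerate}
\end{proposition}

The proof uses a selection lemma for kernels whose spectrum is bounded only from above. We postpone its proof to the appendix. Given a positive probability measure $\mu$ on $T$, we view a symmetric function $H$ on $T\times T$ as the operator $(Hf)(x)=\sum_yH(x,y)f(y)\mu(y)$ on $L_2(\mu)$. Put
$$a_0=\frac1{100\sqrt m},\qquad\lambda=\frac1{256m}.$$

\begin{lemma}[Selection]\label{lem:select}
Suppose that $|H(x,y)|\le a_0$ for all $x,y$, and that all eigenvalues of $H$ are at most $\lambda$. Let $\Xi\subseteq T\times T$ be symmetric with $(\mu\times\mu)(\Xi)\le1/(64m)$. Then there are $x_1,\dots,x_m\in T$ such that $(x_i,x_j)\notin\Xi$ for $i\ne j$ and $\big(H(x_i,x_j)\big)_{i,j}\preceq\bI$.
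\end{lemma}

\noindent{\bf Proof of Proposition~\ref{prop:short}.}
Let $v$ be the left endpoint of $I$. Let $\Xi$ consist of the diagonal and of the pairs whose value is outside $I$. Define $F(x,y)=e^{u(x,y)-v}-1$ off $\Xi$ and $F=0$ on $\Xi$, so that $0\le F\le a_0/2$. Let $\mu$ be a probability measure on $T$ that maximizes
$$\sum_{x,y}F(x,y)\mu(x)\mu(y)-2\lambda\sum_x\mu(x)\ln\mu(x).$$
The entropy term forces $\mu>0$. Write $U(x)=\sum_yF(x,y)\mu(y)$. The first order condition says that $\mu$ is proportional to $e^{U/\lambda}$, and so
\begin{equation}\label{eq:maxmu}
\max_x\mu(x)\le e^{a_0/(2\lambda)}/|T|=e^{1.28\sqrt m}/|T|\le1/(128m).
\end{equation}
The second order condition along $\mu(1+tf)$ says that $\langle f,Ff\rangle\le\lambda\|f\|^2$ for every $f\in L_2(\mu)$ of mean zero. Hence
$$H(x,y)=F(x,y)-U(x)-U(y)+\textstyle\sum_zU(z)\mu(z)$$
has all its eigenvalues at most $\lambda$. Clearly $|H|\le a_0$.

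Suppose first that $(\mu\times\mu)(\Xi)\le1/(64m)$, and let $Y=(x_1,\dots,x_m)$ be given by Lemma~\ref{lem:select}. Its points are distinct, and $d(x_i,x_j)^2=e^v(1+F(x_i,x_j))$ for $i\neq j$. If $\sum\xi_i=0$ then
$$e^{-v}\xi^TD(Y)\xi=-\|\xi\|^2+\sum_{i,j}\xi_i\xi_jF(x_i,x_j)=-\|\xi\|^2+\sum_{i,j}\xi_i\xi_jH(x_i,x_j)\le0,$$
which gives (i).

Otherwise, by (\ref{eq:maxmu}), the off-diagonal part of $\Xi$ has measure at least $\delta=1/(128m)$. Let $P=1/\max\mu$, and put each $x$ in $T'$ independently with probability $P\mu(x)$. Let $e(T')$ count the off-diagonal pairs of $\Xi$ inside $T'$. Then $\mathbb E\,e(T')\ge\delta P^2$ and $\mathbb E|T'|^2\le2P^2$, so some outcome has $e(T')\ge\frac\delta4(|T'|^2+P^2)$. Since $|T'|^2\ge e(T')$, this outcome also has $|T'|\ge\sqrt\delta P/2\ge e^{-2\sqrt m}|T|$, which gives (ii).
\hfill\rule{2mm}{2mm}

\section{Euclidean subsets in spaces of small spread}\label{sec:main}

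In this section we prove Theorem~\ref{Thm:spread}. We start with an informal description.

We look for a level $v$ and a large set in which clusters slightly above $v$ occur in every large subset, while clusters below $v$ are rare. We then shrink this set in rounds. A round that finds many pairs of value well above $v$ sets aside a cluster that is almost equidistant from all remaining points. Enough such rounds give a Euclidean set by gluing. A round that finds many pairs of value below $v$ makes progress towards many clusters below $v$, so there are few such rounds. If neither kind of pair can be found, Proposition~\ref{prop:short} applies.

The level is located in a constant number of stages of increasing precision. This is needed because pairs far below $v$ must be charged to the small clusters of an early stage.

\subsection{Parameters and stages}

We may assume $1/2<\alpha<3/5$. Put $h=\ln n$ and $m=\lceil h^\alpha\rceil$. Fix an integer $L\ge4$ so large that $\rho=\alpha/(2(L-3))$ satisfies $5\alpha+13\rho<3$. Asymptotic notation refers to $h\to\infty$ with $\alpha,A,L$ fixed. Set
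$$R=h^\rho,\qquad K=h^{2\alpha-1},\qquad g_j=R^{1-j},\qquad b_j=\frac h{(50R)^j},$$
and let $k_j$ be the least power of two that is at least $KR^{j+2}$. At stage $j$ the precision is $g_j$, the clusters have size $k_j$, and $b_j$ governs the logarithm of the factor by which sets may shrink. Since $R^{L-3}=h^{\alpha/2}$, for large $h$ and $1\le j\le L$ we have
\begin{equation}\label{eq:par1}
g_{L-1}=h^{-\alpha/2}/R,\qquad g_{j-1}k_j=\Theta(KR^4),\qquad\sqrt m\le k_L\le m,
\end{equation}
\begin{equation}\label{eq:par2}
K^2R^{L+6}\ln h=o(b_L),\qquad\frac{m^2}{k_j}\ln^2h=o(b_{j+1}).
\end{equation}
Indeed $K^2R^{L+6}/b_L=O(h^{5\alpha-3+12\rho})$ and $m^2/k_j=O(hR^{-j-2})$. The first of these is the source of the exponent $3/5$. All values lie in $[0,2A\ln h]\subseteq[0,g_0)$.

For $j<L$, let $\cC_j(v)$ be the family of all $v$-clusters with $k_j$ points. Let $\cC_L(v)$ be the family of $k_L$-tuples of distinct points whose values all lie in $[a,a+\frac1{4k_L}]$ for some $0\le a\le v$. By Lemma~\ref{lem:flat} these are $v$-clusters too. Call a set $T$ {\sf $(j,v)$-poor} if
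$$|\cC_j(v)\cap T^{k_j}|<(e^{-b_j}|T|)^{k_j}.$$

Let $S_0$ be the whole space and $v_0=0$. Stage $j=1,\dots,L$ starts with $(S,v)=(S_{j-1},v_{j-1})$. As long as $v<v_{j-1}+2g_{j-1}$ and there is a $(j,v+g_j)$-poor set $T\subseteq S$ with $|T|\ge e^{-3b_j}|S|$, we replace $(S,v)$ by $(T,v+g_j)$. The final pair is $(S_j,v_j)$. There are at most $3R$ replacements, and therefore
\begin{enumerate}
\item[(P1)] $|S_j|\ge e^{-b_{j-1}/4}|S_{j-1}|$ and $v_{j-1}\le v_j\le v_{j-1}+3g_{j-1}$;
\item[(P2)] if $v_j>v_{j-1}$, then $S_j$ is $(j,v_j)$-poor.
\end{enumerate}
We say that stage $j$ {\sf overshoots} if $v_j\ge v_{j-1}+2g_{j-1}$. If it does not, then also
\begin{enumerate}
\item[(P3)] no $T\subseteq S_j$ with $|T|\ge e^{-3b_j}|S_j|$ is $(j,v_j+g_j)$-poor.
\end{enumerate}
We stop at the first stage that overshoots, if there is one. This leaves two cases, which we treat together.

\medskip\noindent{\bf Case 1:} Stage $j$ overshoots. A value is {\sf low} if it is less than $v_j$, and {\sf high} otherwise. Put $i^*=j-1$. The {\sf low scales} are $i=1,\dots,j$, and we set $q_i=1$ for each of them.

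\medskip\noindent{\bf Case 2:} No stage overshoots. Put $j=i^*=L$. A value is {\sf low} if it is less than $v_{L-1}$, and {\sf high} if it is at least $v_L+2g_L$. The {\sf low scales} are $i=1,\dots,L-1$, and $q_i$ is the largest power of two not exceeding $\max\{1,1/(24g_{i-1})\}$.

\medskip
In both cases high values are at least $v_{i^*}+2g_{i^*}$. If $i^*=0$ then no pair is high, and if $i^*\ge1$ then (P3) holds for stage $i^*$. Note that $q_i$ divides $k_i$. In Case 2 we also have, for every low scale $i$,
\begin{equation}\label{eq:case2}
q_i\le h^{\alpha/2},\qquad k_i/q_i=O(KR^4),\qquad v_L+g_L\le v_{i-1}+3g_{i-1}.
\end{equation}

For each low scale $i$, divide $[v_{i-1},v_i)$ into $O(KR^4)$ intervals of length at most $1/(64k_i)$, called {\sf windows} of scale $i$. There are none if $v_i=v_{i-1}$. The windows partition the low values. Next, partition $[0,2A\ln h]$ into at most $h^{2A+3}$ intervals of length at most $h^{-2A-2}$, called {\sf cells}. We do this so that each cell lies in a window, or consists of high values, or contains neither low nor high values. If the value of $(x,y)$ lies in a cell with left endpoint $\gamma$, then
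\begin{equation}\label{eq:cell}
e^\gamma\le d(x,y)^2\le e^\gamma+\eta,\qquad\mbox{where }\eta=2h^{-2}.
\end{equation}
Note that $2m\eta\le1/12$. Finally, put $p=h^{-2A-4}$.

\subsection{The rounds}

Assume for a contradiction that there is no Euclidean subset of size $m$. We start with $T=S_j$ and shrink $T$ in rounds.

Each round begins by finding $T'\subseteq T$ in which at least $|T'|^2/h$ pairs are low or high. In Case 1 we take $T'=T$. In Case 2 the interval $[v_{L-1},v_L+2g_L]$ has length at most $3g_{L-1}\le1/(400\sqrt m)$, so Proposition~\ref{prop:short} gives such a set with $|T'|\ge e^{-2\sqrt m}|T|$. Some low or high cell then contains the values of at least $p|T'|^2$ pairs in $T'$. These pairs form a graph $\Gamma$ on $T'$, and the round is called low or high according to the cell.

The round then selects a tuple of points of $T'$, its {\sf block}. The block has size $q=q_i$ if the cell lies in a window of scale $i$, and size $q=k_{i^*}$ if the cell is high. It will be {\sf good}, meaning that it has at least $p^{10q}|T'|$ common neighbours in $\Gamma$. These common neighbours form the set $T$ of the next round.

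We will show how to choose the blocks so that the numbers of rounds, and the decrease of $\ln|T|$ in each, are bounded as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & number of rounds & decrease per round\\ \hline
low, Case 1 & $O(K^2R^{L+6})$ & $O(\ln h)$\\
low, Case 2 & $O(K^2R^8)$ & $O(R^{L-3}\ln h)$\\
high & $O\big((m/k_{i^*})^2\ln h\big)$ & $O(k_{i^*}\ln h)$
\end{tabular}
\end{center}
The last column follows from the definition of a good block, (\ref{eq:par1}) and (\ref{eq:case2}). By (\ref{eq:par2}), the total decrease within these numbers of rounds is $o(b_j)$. Thus, by (P1) and induction on the rounds, we may assume in each round that
\begin{equation}\label{eq:size}
|T|\ge|T'|\ge e^{-b_i/2}|S_i|\qquad(0\le i\le j).
\end{equation}
In particular $|T|\ge e^{h/2}$, so Proposition~\ref{prop:short} is indeed applicable.

\subsection{There are few low rounds}

Fix a window $W$ of scale $i$, and write $q=q_i$, $r=k_i/q$ and $M=e^{-b_i}|S_i|$. In Case 1, every single point is an {\sf admissible} block. In Case 2, a $q$-tuple of distinct points is {\sf admissible} if its values all lie in $[a,a+\frac1{4k_L}]$ for some $0\le a\le v_L+g_L$.

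A {\sf $W$-chain} of length $s$ is a sequence of $s$ admissible blocks with the following property: for each block there is a cell inside $W$ that contains the values of all pairs formed by a point of this block and a point of a later block. The empty sequence is a chain of length $0$.

\begin{claim}\label{cl:chain}
The concatenation of a $W$-chain of length $r$ belongs to $\cC_i(v_i)$.
\end{claim}
\begin{proof}
If $i=L$ we are in Case 1. The blocks are then single points and all values lie in $W$, which is what $\cC_L(v_L)$ requires.

Let $i<L$, let $\ln V$ be the left endpoint of $W$, and put $y=V/(32q)$. We check that every admissible block $Y$ satisfies $(V-y)\bJ-D(Y)\succeq\frac13\bI$. For $q=1$ this holds because $V\ge1$. For $q\ge2$, Lemma~\ref{lem:flat} gives $t\bJ-D(Y)\succeq\frac t2\bI$ for some $1\le t\le e^{v_L+g_L}$. By (\ref{eq:case2}) and $3g_{i-1}\le1/(8q)$ we have $V\ge t(1-\frac1{8q})$, and hence $V-y\ge t(1-\frac5{32q})$. As $\bJ\preceq q\bI$,
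$$(V-y)\bJ-D(Y)\succeq\Big(\frac12-\frac5{32}\Big)t\,\bI\succeq\frac13\bI.$$
If $\gamma$ is the left endpoint of a cell inside $W$, then $V\le e^\gamma\le V(1+\frac1{32k_i})=V+y/r$. By (\ref{eq:cell}) and Lemma~\ref{lem:glue}, the concatenation is a $(\ln V)$-cluster, and $\ln V\le v_i$.
\end{proof}

For $T\subseteq S_i$, let $s_W(T)$ be the largest $s\in\{0,\dots,r\}$ such that $T$ contains at least $M^{sq}$ $W$-chains of length $s$. This quantity does not increase when $T$ shrinks. By Claim~\ref{cl:chain} and (P2), it is always less than $r$.

\begin{claim}\label{cl:low}
In a low round whose cell lies in $W$, there is a good block whose common neighbourhood $N$ satisfies $s_W(N)<s_W(T')$.
\end{claim}
\begin{proof}
We first show that $T'$ has at least $M^q$ good admissible blocks. In Case 1, at least $p|T'|/2$ points have degree at least $p|T'|/2$ in $\Gamma$. These points are good, and $p|T'|/2\ge M$ by (\ref{eq:size}).

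In Case 2, apply Lemma~\ref{lem:drc} to $\Gamma$ with $k=q$ and $b=b_L$. By (\ref{eq:size}) the resulting set $Z$ has $|Z|\ge e^{-3b_L}|S_L|$. So by (P3) it contains at least $(e^{-b_L}|Z|)^{k_L}$ members of $\cC_L(v_L+g_L)$. Each of them is a concatenation of $k_L/q$ admissible blocks, and hence $Z$ contains at least $(e^{-b_L}|Z|)^q$ admissible blocks. At least half of these are good, which gives at least $(e^{-2b_L}|T'|/4)^q$ good ones. This is at least $M^q$, by (\ref{eq:size}) and because $i<L$.

Now let $s=s_W(T')<r$. A good admissible block followed by a $W$-chain in its common neighbourhood is again a $W$-chain. If all these neighbourhoods had $s_W(N)=s$, then $T'$ would contain at least $M^{(s+1)q}$ $W$-chains of length $s+1$, contrary to the definition of $s$.
\end{proof}

In a low round we select the block given by Claim~\ref{cl:low}. The nonnegative integer $\sum_Ws_W(T)$ then decreases in every low round, and it does not increase in a high round. The number of low rounds is therefore at most
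$$\sum_iO(KR^4)\cdot k_i/q_i,$$
the sum being over the low scales. This is $O(K^2R^{L+6})$ in Case 1 and, by (\ref{eq:case2}), $O(K^2R^8)$ in Case 2, as stated in the table.

\subsection{Many high rounds give a Euclidean set}

Write $k=k_{i^*}$, $b=b_{i^*}$ and $w=v_{i^*}+g_{i^*}$. In a high round, apply Lemma~\ref{lem:drc} to $\Gamma$ with these $k$ and $b$. By (\ref{eq:size}) the resulting set $Z$ has $|Z|\ge e^{-3b}|S_{i^*}|$. By (P3) it contains at least $(e^{-b}|Z|)^k$ $w$-clusters with $k$ points. One of them is good, and we select it as the block.

Let $Y_a$ be the block of the $a$-th high round, and let $\ln c_a$ be the left endpoint of its cell. All later blocks lie in the common neighbourhood of $Y_a$. By (\ref{eq:cell}), their squared distances to the points of $Y_a$ are within $\eta$ of $c_a$. Since $\ln c_a\ge w+g_{i^*}$, the numbers $y_a=c_a-e^w$ lie in $[1/h,h^{2A}]$.

Let $r=\lceil m/k\rceil\le2m/k$. The range $[1/h,h^{2A}]$ is covered by $O(r\ln h)$ intervals of the form $[y,(1+1/r)y]$. Hence, after $O(r^2\ln h)$ high rounds, $r$ of the numbers $y_a$ lie in one such interval. Apply Lemma~\ref{lem:glue} to the corresponding blocks, with $V=e^w+y$ and $\sigma=1/4$. Their concatenation $Y$ has between $m$ and $2m$ points, and $V\bJ-D(Y)\succeq\frac16\bI$. So $Y$ consists of distinct points and is Euclidean, contrary to our assumption.

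Thus the number of high rounds is also bounded as in the table. But as long as these bounds hold, another round can be performed. This contradiction proves Theorem~\ref{Thm:spread}.
\hfill\rule{2mm}{2mm}

\section{Graphs and general metric spaces}

\noindent{\bf Proof of Theorem~\ref{Thm:graphs}.}
If the diameter is at least $\ln n$, a longest shortest path has more than $\ln n$ vertices and embeds isometrically into the line. Otherwise the spread is less than $\ln n$, and Theorem~\ref{Thm:spread} applies with $A=1$.
\hfill\rule{2mm}{2mm}

\medskip
For Theorem~\ref{Thm:general} we use a dichotomy of the kind studied in \cite{BLMN3}: a space with no large subset of small spread has a large subset that is nearly an ultrametric. Recall that finite ultrametrics are Euclidean \cite{Lemin}.

\medskip
\noindent{\bf Proof of Theorem~\ref{Thm:general}.}
Put $h=\ln n$, $m=\lceil h^\alpha\rceil$, $\eps=h^{-B}$, $\theta=\eps/20$ and $\Lambda=\exp(h/\ln^2h)$. If some subset has at least $\Lambda$ points and spread at most $2\theta^{-2}$, we apply Theorem~\ref{Thm:spread} to it, with $A=2B+1$ and an exponent between $\alpha$ and $3/5$, and we are done.

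Suppose that there is no such subset. Then every set of diameter at most $\Delta$ can be split into at most $\Lambda$ parts of diameter at most $\theta^2\Delta$. To see this, take a maximal subset with pairwise distances greater than $\theta^2\Delta/2$, and assign each point to a nearest point of this subset.

Consider any set $S$ with $|S|\ge2$. Let $r>0$ be the least radius of a closed ball that is centred in $S$ and contains more than half of $S$. This ball contains a set $S_1\subseteq S$ of diameter at most $2\theta^2r$ with $|S_1|\ge|S|/(2\Lambda)$. Fix $o\in S_1$. By the minimality of $r$, at least half of $S$ lies in the annuli
$$\{x\in S:\ r\theta^{-a}\le d(o,x)<r\theta^{-a-1}\},\qquad a=0,1,2,\dots$$

If at least $2m$ annuli are nonempty, we can choose $x_1,\dots,x_m$ with $d(o,x_{i+1})\le\theta\,d(o,x_i)$. Then $d(x_i,x_j)$ is between $1-\theta$ and $1+\theta$ times $d(o,x_i)$ for $i<j$. These points are within distortion $1+\eps$ of an ultrametric, and we are done.

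Otherwise some annulus, of inner radius $r'\ge r$, has at least $|S|/(4m)$ points. It contains a set $S_2$ of diameter at most $2\theta r'$ with $|S_2|\ge|S|/(4m\Lambda)$. Let $\delta\ge r'$ be the distance from $o$ to some point of $S_2$. Both $S_1$ and $S_2$ have diameter at most $2\theta\delta$, and all distances between them lie in $[(1-4\theta)\delta,(1+4\theta)\delta]$.

Start from the whole space and repeat this splitting to depth $\lceil\log_2m\rceil$. This is possible because $\lceil\log_2m\rceil\ln(4m\Lambda)=o(h)$. If the first alternative never occurs, choose one point from each of the final sets. We obtain at least $m$ points. The numbers $\delta$ of the splits define an ultrametric on them, and the distortion is at most $(1+4\theta)/(1-4\theta)\le1+\eps$.
\hfill\rule{2mm}{2mm}

\section{Conclusion}

We have shown that the isometric Ramsey function of graphs exceeds $\sqrt{\log n}$ by a power of $\log n$. We have not determined its order: what is now known is
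$$(\log n)^{3/5-o(1)}\le r(n)\le O(\log n).$$
Two questions seem natural. (i) Is $r(n)=(\log n)^{1-o(1)}$? Our argument lets the distances drift whenever it passes to a common neighbourhood, and we know of no space in which this drift is unavoidable. (ii) For the host $\ell_1$, can the assumption on the spread be dropped from Theorem~\ref{Thm:spread}? The isometric Ramsey problem for $\ell_1$ and arbitrary metric spaces was also posed in \cite{BLMN2}.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:drc}}

Let $t=\lfloor b/\ln(1/p)\rfloor$, so that $p^t\ge e^{-b}$ and $t\ge b/(2\ln(1/p))$. Let $Z$ be the common neighbourhood of $t$ independent uniform points of $T$. By convexity $\mathbb E|Z|\ge p^t|T|$. Hence $|Z|\ge e^{-b}|T|/2$ with probability at least $e^{-b}/2$.

A tuple with less than $p^{10k}|T|$ common neighbours lies in $Z^k$ with probability at most $p^{10kt}\le e^{-5bk}$. So with probability at least $1-e^{-b}/4$, fewer than $4e^{b-5bk}|T|^k$ such tuples lie in $Z^k$. Some outcome has both properties, and for it
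$$4e^{b-5bk}|T|^k\le\tfrac12\big(e^{-2b}|T|/2\big)^k\le\tfrac12(e^{-b}|Z|)^k,$$
where we used $b\ge3$.
\hfill\rule{2mm}{2mm}

\subsection{Proof of Lemma~\ref{lem:select}}

We choose the points one at a time and perform Gaussian elimination on the matrix with entries $\delta_{ij}-H(x_i,x_j)$. Let $H_0=H$. Once $x=x_{t+1}$ is chosen, put
$$f=H_t(x,\cdot),\qquad s=\frac1{1-H_t(x,x)},\qquad H_{t+1}(y,z)=H_t(y,z)+sf(y)f(z).$$
After $t$ steps the Schur complement has entries $\delta_{ij}-H_t(x_i,x_j)$ for $i,j>t$. It therefore suffices to ensure that $H_t(x_{t+1},x_{t+1})\le1/2$ at every step, since then all pivots are positive.

For a kernel $G$ whose eigenvalues $\kappa$ on $L_2(\mu)$ are all less than $\beta$, define
$$\Phi_\beta(G)=\sum_\kappa\frac{\kappa^2}{\beta-\kappa}=\beta^2\,\tr(\beta-G)^{-1}-\tr\,G-\beta|T|.$$
Let $\beta_t=2\lambda+512\lambda^2t$, which is at most $4\lambda$ for $t\le m$. We maintain the following, in the order of operators on $L_2(\mu)$:
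\begin{equation}\label{eq:inv}
H\preceq H_t\prec\beta_t,\qquad\Phi_{\beta_t}(H_t)\le a_0^2/\lambda,\qquad\tr(H_t-H)\le80a_0^2t.
\end{equation}
This holds for $t=0$ because $\tr H^2\le a_0^2$. Note that $a_0^2/\lambda\le1/32$.

Assume (\ref{eq:inv}) for some $t<m$. Since $H_t\succeq H$, the squares of the negative eigenvalues of $H_t$ sum to at most $a_0^2$. The squares of the positive ones sum to at most $\beta_t\Phi_{\beta_t}(H_t)\le4a_0^2$. Thus $\tr H_t^2\le5a_0^2$.

Write $\beta=\beta_{t+1}$, $Q=(\beta-H_t)^{-1}$ and $\Psi=\tr(Q^2H_t^2)$. If $x$ is drawn from $\mu$ and $f=H_t(x,\cdot)$, then $\mathbb E\langle f,Gf\rangle=\tr(GH_t^2)$ for every operator $G$. Let $\Xi(x)=\{y:(x,y)\in\Xi\}$. By Markov's inequality, each of the following five conditions fails with probability at most $1/8$:
$$\langle f,Qf\rangle\le8\Phi_\beta(H_t),\qquad\langle f,Q^2f\rangle\le8\Psi,\qquad\|f\|^2\le40a_0^2,$$
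$$(H_t-H)(x,x)\le640a_0^2m,\qquad\mu(\Xi(x))\le\frac1{8m}.$$
The earlier points satisfy the fifth condition, so $x\in\bigcup_{i\le t}\Xi(x_i)$ also has probability at most $1/8$. Choose $x_{t+1}=x$ outside this union and satisfying all five conditions.

Then $H_t(x,x)\le a_0+0.064\le1/2$, so $0<s\le2$. The trace increases by $s\|f\|^2\le80a_0^2$. Since $\Phi_\beta(H_t)\le\Phi_{\beta_t}(H_t)\le1/32$, we have $s\langle f,Qf\rangle\le1/2$, and hence $H_{t+1}\prec\beta$. By the Sherman--Morrison formula,
$$\Phi_\beta(H_{t+1})-\Phi_\beta(H_t)=\frac{\beta^2s\langle f,Q^2f\rangle}{1-s\langle f,Qf\rangle}-s\|f\|^2\le32\beta^2\Psi\le512\lambda^2\Psi.$$
On the other hand, summing over the eigenvalues of $H_t$,
$$\Phi_{\beta_t}(H_t)-\Phi_\beta(H_t)=512\lambda^2\sum_\kappa\frac{\kappa^2}{(\beta_t-\kappa)(\beta-\kappa)}\ge512\lambda^2\Psi.$$
So (\ref{eq:inv}) holds for $t+1$, which completes the proof.
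\hfill\rule{2mm}{2mm}

\end{document}
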